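\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tL}{\widetilde{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Centralizer rigidity for diagonal maps]{A short proof of local centralizer rigidity for diagonal maps}
\author{Claude}
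\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Wilkinson on centralizer rigidity of non-trivial diagonal maps of a compact quotient $\SL_n\R/\Gamma$. The proof handles all diagonal maps at once, needs no regularity hypothesis on the action of the centralizer, and works for every $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a smooth diffeomorphism of a closed manifold $X$. Its \emph{smooth centralizer} is the group
\[
\cZ(f)=\{g\in\Diff^\infty(X): gf=fg\}.
\]
For a typical $f$ this group is expected to contain only the powers of $f$, whereas a translation of a homogeneous space commutes with a whole Lie group of other translations. Centralizer rigidity is the assertion that a perturbation of such a translation can keep all this symmetry only by being a translation itself, in suitable coordinates.

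Here $X=\SL_n\R/\Gamma$, with $\Gamma$ a cocompact lattice. A \emph{diagonal map} of $X$ is a left translation $x\mapsto ax$, where $a$ is conjugate in $\SL_n\R$ to a positive diagonal matrix. It is \emph{non-trivial} if $a\ne e$. The notation $G_1\doteq G_2$ means that the Lie groups $G_1$ and $G_2$ have isomorphic subgroups of finite index.

Wang and Wilkinson \cite{WW} recently proved centralizer rigidity for all non-trivial diagonal maps when $n\ge5$. Most of their work goes into showing that a second element of $\cZ(f)$ is partially hyperbolic, with foliations close to algebraic ones. We show that this step can be omitted. The only foliations used below are those of $f$, and cocycle rigidity is needed only over the unperturbed diagonal action.

\begin{thm}\label{main}
Let $X=\SL_n\R/\Gamma$, where $n\ge3$ and $\Gamma$ is a cocompact lattice, and let $f_0$ be a non-trivial diagonal map.
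\begin{enumerate}
\item If $f\in\Diff^\infty(X)$ is sufficiently $C^1$-close to $f_0$, then $\cZ(f)$ is a Lie group and the action $\cZ(f)\times X\to X$ is jointly smooth.
\item For every $K>1$ there is $\delta>0$ with the following property. If $f\in\Diff^\infty(X)$ preserves a smooth volume and
\[
d_{C^1}(f,f_0)<\delta,\qquad d_{C^2}(f,f_0)\le K,\qquad \cZ(f)\doteq\cZ(f_0),
\]
then $f$ is $C^\infty$ conjugate to a diagonal map.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{WW} is this statement under two further hypotheses: that $n\ge5$, and that the action of $\cZ(f)$ is ``$K$-regular'', which is a $C^3$ bound on an orbit map. Thus Theorem \ref{main} also answers Questions 1 and 3 of \cite{WW}. Part (1) is an earlier result of Wang \cite{Wang}, which \cite{WW} quotes. We construct the Lie structure directly; for its comparison with the topology of $\Diff^\infty(X)$, which part (2) does not need, see Remark \ref{rmk:Lie}.
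\end{rmk}

\subsection{Historical remarks and related work}

The question of generic triviality of centralizers goes back to Smale \cite{Smale} and was answered in the $C^1$ topology by Bonatti--Crovisier--Wilkinson \cite{BCW}. Centralizer rigidity near algebraic partially hyperbolic systems was introduced by Damjanovi\'c--Wilkinson--Xu \cite{DWX}, and general conjectures were formulated in \cite{DWWX}.

On $\SL_n\R/\Gamma$, Wang treated diagonal maps with distinct eigenvalues \cite{Wang}, and then those with at least three different eigenvalues \cite{Wang26}. Both papers use the Lyapunov cycle method of Damjanovi\'c--Katok \cite{DK11} and Vinhage--Wang \cite{VinWang}, applied to a perturbed action. The paper \cite{WW} settles the case of two eigenvalues. It combines cocycle superrigidity, leafwise Pesin theory, a Hopf argument and regularity theorems for linear cocycles, and then invokes the rigidity theorem of \cite{Wang26}. None of these tools is used here.

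Several of our ideas are borrowed. The overall plan, which is to pass from a leaf conjugacy to a conjugacy by cocycle rigidity and then to prove smoothness with normal forms and the transitivity of singular elements, is that of Katok--Spatzier \cite{KS94,KS97}. Comparing the centralizer with translations along $su$-paths is Wang's idea \cite{Wang,Wang26}. Correcting an approximate isomorphism of Lie algebras to an exact one is done in \cite{WW}, using $K$-regularity; we replace that hypothesis by an integration by parts. Lemma \ref{lem:smooth} is a variant of the smoothness argument of \cite{KS97} that needs no smooth coarse Lyapunov foliations. It rests on the classical fact that a finite-dimensional translation-invariant space of continuous functions on $\R$ consists of smooth functions.

\subsection{Organization of the paper and outline of proof}

Section \ref{sec:prelim} fixes notation and states the standard results that we use. Let $L$ be the connected centralizer of $a$ in $\SL_n\R$, and let $A\subset L$ be the positive diagonal group.

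In Section \ref{sec:cent} we show that $f$-invariant vector fields are almost constant in a right-invariant frame. This gives a smooth action $\sigma$ of the universal cover of $L$, commuting with $f$, whose generators are $C^0$-close to the algebraic ones.

In Section \ref{sec:conj} we view the leaf conjugacy of $f$ as an orbit equivalence between the algebraic action and $\sigma$. Its cocycle, restricted to $A$, is a small perturbation of a diagonal one, so it can be diagonalized. Abelian cocycle rigidity then gives a H\"older map $h$ that intertwines the two actions of $A$.

In Section \ref{sec:proof} we read the $h$-images of the orbits of a root subgroup in normal form coordinates for $f$. All these curves lie in one finite-dimensional dilation-invariant space of functions, so they are smooth. It follows that $h$ is smooth, and then that it is a diffeomorphism.

Appendix \ref{app:access} proves the uniform accessibility statement used in Section \ref{sec:cent}.

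\subsection{Further questions}

1. The $C^2$ bound is used only in Lemma \ref{lem:osc}. It is not assumed in \cite[Theorem 1.2]{Wang26}. Can it also be dropped when $a$ has only two eigenvalues?

2. The proof depends on the center leaves being orbits of the centralizer. Is there a similar argument for translations with an elliptic or unipotent part, where this fails?

\section{Setting and preliminaries}\label{sec:prelim}

\subsection{The diagonal action}

Let $G=\SL_n\R$, with Lie algebra $\fg$, and let $A=\exp\fa$ be the group of positive diagonal matrices in $G$. After conjugating by a left translation we may assume that $f_0(x)=ax$ with $a\in A\setminus\{e\}$. We write roots multiplicatively: $\alpha(c)=c_i/c_j$ for $c\in A$, where $i\neq j$. The corresponding root subgroup $u_t=\exp(te_{ij})$ satisfies
\[
cu_t=u_{\alpha(c)t}\,c .
\]

Decompose $\fg=\fg^s\oplus\fl\oplus\fg^u$ according to whether the eigenvalue of $\Ad a$ is less than, equal to, or greater than $1$. Let $L$ be the connected subgroup with Lie algebra $\fl$ and let $\tL$ be its universal cover. We regard $A$, and the root subgroups contained in $L$, also as subgroups of $\tL$. The center of $\fl$ lies in $\fa$.

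We identify $v\in\fg$ with the vector field on $X$ that generates the flow $x\mapsto\exp(tv)x$. Brackets always mean brackets of vector fields. This identification trivializes $TX$. A vector field is then a map $V:X\to\fg$, the derivative of a diffeomorphism is a map $X\to\GL(\fg)$, and $Df_0\equiv\Ad a$. We give $X$ the metric defined by the Euclidean norm on matrices; other choices affect only $K$ and $\delta$. We write $\|V\|=\sup_x|V(x)|$, and $m$ for the Haar probability measure.

By Moore's theorem \cite[Theorem 2.2.6]{Zim}, every element of $A\setminus\{e\}$ acts ergodically on $(X,m)$, and so has a dense orbit.

A \emph{cocycle} over an action on $X$ is a group-valued map $\beta$ satisfying $\beta(\ell\ell',x)=\beta(\ell,\ell'x)\beta(\ell',x)$. We use cocycle rigidity for the Weyl chamber flow.

\begin{thm}[{\cite[Theorem 2.9]{KS94}; see also \cite{DK05}}]\label{thm:cocycle}
Let $n\ge3$ and let $\beta:A\times X\to A$ be a locally H\"older cocycle over the action of $A$ by left translations. There are a H\"older map $p:X\to A$ and a continuous homomorphism $\rho:A\to A$ such that
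\[
\beta(c,x)=p(cx)\rho(c)p(x)^{-1}.
\]
\end{thm}

(If $\Gamma$ has torsion, pass to a torsion-free normal subgroup of finite index and average $\log p$ over the deck group.)

\subsection{Partial hyperbolicity and leaf conjugacy}

From now on $f\in\Diff^\infty(X)$ lies in a $C^1$-neighborhood of $f_0$, which we shrink finitely many times. The symbol $o(1)$ denotes a quantity that tends to $0$ with $d_{C^1}(f,f_0)$, uniformly on $X$. From Section \ref{sec:osc} on, the rate of convergence and the constants $C$ may depend on $K$, but never on $f$.

The following facts are standard \cite{HPS}. There is a continuous $Df$-invariant splitting $TX=E^s\oplus E^c\oplus E^u$ that is $o(1)$-close to $\fg^s\oplus\fl\oplus\fg^u$. For some $\lambda\in(0,1)$ depending only on $a$,
\begin{equation}\label{eq:rates}
\|Df|_{E^s}\|\le\lambda,\qquad \|Df^{-1}|_{E^u}\|\le\lambda,\qquad \|Df^{\pm1}|_{E^c}\|\le\lambda^{-1/4}.
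\end{equation}
The bundles $E^s$ and $E^u$ integrate uniquely to foliations $\W^s$ and $\W^u$ with uniformly $C^\infty$ leaves, and these foliations are preserved by $\cZ(f)$. A point belongs to $\W^s(x)$ as soon as its forward orbit approaches that of $x$ at an exponential rate faster than any contraction in $E^c$. In particular, if $Df$ preserves a continuous metric on $E^c$, then
\begin{equation}\label{eq:stable}
d(f^kx,f^ky)\to0\ \text{ exponentially as }k\to+\infty\quad\Longrightarrow\quad y\in\W^s(x).
\end{equation}

Since the invariant bundles of $f_0$ are smooth, leafwise structural stability applies in the following form.

\begin{thm}[{\cite[Theorems 7.1 and 7.2]{HPS}, \cite[Theorem A and Section 5]{PSW12}}]\label{thm:leaf}
There are a foliation $\W^c$ tangent to $E^c$ and a H\"older homeomorphism $\phi:X\to X$, uniformly $o(1)$-close to the identity, that maps $L$-orbits onto leaves of $\W^c$. For every $x\in X$ there is an element $\ell\in L$, $o(1)$-close to $a$, such that $f(\phi(x))=\phi(\ell x)$.
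\end{thm}

An \emph{$su$-path} is a concatenation of finitely many paths, called legs, each contained in a leaf of $\W^s$ or $\W^u$.

\begin{lem}\label{lem:access}
There is a constant $R$, independent of $f$, such that any two points of $X$ are joined by an $su$-path with at most $R$ legs, each of length at most $R$.
\end{lem}

\begin{proof}
See Appendix \ref{app:access}.
\end{proof}

A continuous $f$-invariant function is constant along stable and unstable leaves. By Lemma \ref{lem:access}, it is constant on $X$.

\subsection{Dominated splittings}\label{sec:dom}

Fix $b\in A$ with distinct diagonal entries $b_1,\dots,b_n$, and a number $\eta>0$ that is small compared with the $b_i$ and their differences. Consider a H\"older linear cocycle $B:\Z\times X\to\GL_n\R$ over $x\mapsto bx$ whose generator $B(1,\cdot)$ is sufficiently $C^0$-close to the constant matrix $b$. Then
\begin{multline*}
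E_i(x)=\bigl\{v\in\R^n:\ |B(k,x)v|=O((b_i+\eta)^k)\text{ and}\\
|B(-k,x)v|=O((b_i-\eta)^{-k})\text{ as }k\to+\infty\bigr\}
\end{multline*}
is a line. It depends H\"older continuously on $x$, and it tends uniformly to the $i$th coordinate axis as $B(1,\cdot)\to b$. This is the usual persistence of a dominated splitting, together with the H\"older section theorem \cite{HPS,PSW97}.

\subsection{Normal forms}

The Mather spectrum of $Df|_{E^s}$ lies in an arbitrarily small neighborhood of the finitely many circles that form the spectrum of $Df_0|_{\fg^s}$. So the non-stationary normal forms of Guysinsky--Katok exist along $\W^s$. We need only the following part of that theory.

\begin{thm}[{\cite{GK}; \cite[Theorem 4.6(1),(3)]{Kal}}]\label{thm:nf}
There are an integer $N$ and $C^\infty$ diffeomorphisms $\cH_y:\W^s(y)\to E^s(y)$, $y\in X$, with the following properties.
\begin{enumerate}
\item The restriction of $\cH_y$ to the ball of any fixed radius about $y$ depends continuously on $y$ in the $C^\infty$ topology.
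\item For all $g\in\cZ(f)$ and $y\in X$, the map $\cH_{g(y)}\circ g\circ\cH_y^{-1}$ is a polynomial of degree at most $N$.
\end{enumerate}
\end{thm}

\section{The centralizer and its action}\label{sec:cent}

Let $\fz(f)$ be the Lie algebra of smooth $f$-invariant vector fields. These are exactly the generators of the smooth flows contained in $\cZ(f)$.

\subsection{The centralizer is a Lie group}

\begin{lem}\label{lem:finite}
Every $V\in\fz(f)$ is tangent to $E^c$. If $V$ vanishes at one point, then $V=0$. Consequently $\dim\fz(f)\le\dim\fl$, and $\fz(f_0)=\fl$.
\end{lem}

\begin{proof}
The vectors $Df^k(x)V(x)=V(f^kx)$ are bounded for $k\in\Z$, so $V(x)$ has no component in $E^s$ or $E^u$. Suppose that $V(x)=0$ and $y\in\W^s(x)$. Since $V$ is Lipschitz, \eqref{eq:rates} gives
\[
|V(y)|\le\lambda^{-k/4}|V(f^ky)|=O(\lambda^{3k/4}),
\]
so $V(y)=0$. The same holds along $\W^u$, and Lemma \ref{lem:access} gives $V=0$. Thus evaluation at a point embeds $\fz(f)$ in a space of dimension $\dim\fl$. Finally, $\fl\subset\fz(f_0)$.
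\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We use a theorem of Palais (\cite{Pal}; see \cite[Chapter I, Theorem 3.1]{Kob}). Let $H$ be a group of diffeomorphisms, and suppose that the vector fields whose flows lie in $H$ generate a finite-dimensional Lie algebra. Then $H$ is a Lie group acting smoothly, and these vector fields form its Lie algebra. By Lemma \ref{lem:finite}, this applies to $H=\cZ(f)$.
\end{proof}

\begin{rmk}\label{rmk:Lie}
Palais' theorem gives no information on the set of components of $\cZ(f)$. For this, \cite{WW} relies on \cite[Theorems 3.1 and 4.1]{Wang}: the elements of $\cZ(f)$ that fix every center leaf form a subgroup of finite index, which is a Lie group acting smoothly, freely and properly on the lifted center leaves. The same citation gives part (1) with $\cZ(f)$ topologized as a subgroup of $\Diff^\infty(X)$. We do not reprove that refinement, and nothing below depends on it.
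\end{rmk}

\subsection{Invariant vector fields are almost constant}\label{sec:osc}

In the rest of the paper, $f$ satisfies the hypotheses of Theorem \ref{main}(2). Since $\cZ(f)\doteq\cZ(f_0)$, the two groups have isomorphic Lie algebras. Hence
\begin{equation}\label{eq:iso}
\fz(f)\cong\fl .
\end{equation}
This is all that we use about $\cZ(f)$.

\begin{lem}\label{lem:osc}
For all $V\in\fz(f)$ and $x,y\in X$, we have $|V(x)-V(y)|\le o(1)\|V\|$.
\end{lem}

\begin{proof}
Normalize $\|V\|=1$. By Lemma \ref{lem:access} and the symmetry between $f$ and $f^{-1}$, we may assume that $y\in\W^s(x)$, at leafwise distance at most $R$ from $x$. Put $x_k=f^kx$, $y_k=f^ky$ and $\Delta_k=V(y_k)-V(x_k)$. Invariance of $V$ gives
\[
\Delta_{k+1}=Df(x_k)\Delta_k+\eta_k,\qquad\text{where}\quad \eta_k=\bigl(Df(y_k)-Df(x_k)\bigr)V(y_k).
\]
Let $\epsilon=\sup_X\|Df-\Ad a\|=o(1)$. The $C^2$ bound makes $Df$ Lipschitz with a uniform constant, so
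\[
|\eta_k|\le C\min(\epsilon,\lambda^k)\le C\epsilon^{1/2}\lambda^{k/2}.
\]
Let $\pi_k$ be the projection onto $E^c(x_k)$ along $E^s\oplus E^u$. These projections are uniformly bounded and commute with $Df$, so by \eqref{eq:rates},
\[
|\pi_k\Delta_k|\le\lambda^{-1/4}\bigl(|\pi_{k+1}\Delta_{k+1}|+C|\eta_k|\bigr).
\]
Since $V$ is Lipschitz, $\lambda^{-k/4}|\Delta_k|\to0$. Iterating the last inequality therefore gives
\[
|\pi_0\Delta_0|\le C\sum_{k\ge0}\lambda^{-(k+1)/4}\epsilon^{1/2}\lambda^{k/2}=o(1).
\]
Finally, $V(x)\in E^c(x)$ and $V(y)\in E^c(y)$, and both spaces are $o(1)$-close to $\fl$. Hence $|\Delta_0-\pi_0\Delta_0|=o(1)$ as well.
\end{proof}

\subsection{A nearby action of the algebraic centralizer}

\begin{prop}\label{prop:iota}
There is a Lie algebra isomorphism $\iota:\fl\to\fz(f)$ such that $\|\iota(v)-v\|\le o(1)|v|$ for all $v\in\fl$.
\end{prop}

\begin{proof}
Fix $x_0\in X$. For $V\in\fz(f)$, let $v$ be the $\fl$-component of $V(x_0)$. By Lemmas \ref{lem:finite} and \ref{lem:osc}, $\|V-v\|\le o(1)\|V\|$. So the linear map $V\mapsto v$ is injective, and it is bijective by \eqref{eq:iso}. Its inverse $j:\fl\to\fz(f)$ satisfies $\|jv-v\|\le o(1)|v|$. Define a second Lie bracket on $\fl$ by
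\[
[v,w]_f=j^{-1}[jv,jw].
\]

\smallskip\noindent\textbf{Step 1: the two brackets are close.}
Let $\mu$ be the $f$-invariant smooth volume, normalized to have mass one. The $\mu$-divergence of any $V\in\fz(f)$ is a continuous $f$-invariant function of mean zero, so it vanishes. Regard a unit vector $\xi\in\fg^*$ as a $1$-form on $X$. Integrating the identity
\[
d\xi(V,W)=V(\xi(W))-W(\xi(V))-\xi([V,W])
\]
gives
\[
\int\xi([V,W])\,d\mu=-\int d\xi(V,W)\,d\mu\qquad\text{for }V,W\in\fz(f).
\]
For constant fields $v,w\in\fl$, the same identity reads $-d\xi(v,w)=\xi([v,w])$ at every point. Take $V=jv$ and $W=jw$, with $|v|=|w|=1$. We obtain
\[
\bigl|\xi([v,w]_f)-\xi([v,w])\bigr|\le o(1)\bigl(1+|[v,w]_f|\bigr).
\]
As $\xi$ is arbitrary, $[v,w]_f=[v,w]+o(1)$.

\smallskip\noindent\textbf{Step 2: correcting $j$.}
The group $\GL(\fl)$ acts algebraically on the space of bilinear maps $\fl\times\fl\to\fl$. By \eqref{eq:iso}, the bracket $[\cdot,\cdot]_f$ lies in the orbit of $[\cdot,\cdot]$. Orbits of real algebraic actions are locally closed, so the orbit map is open onto its image \cite[Theorems 3.1.3 and 2.1.14]{Zim}. By Step 1 there is therefore $T\in\GL(\fl)$ with $T=I+o(1)$ and $T[v,w]=[Tv,Tw]_f$. Set $\iota=j\circ T$.
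\end{proof}

Since $X$ is compact, $\iota$ integrates to a smooth action $\sigma:\tL\to\cZ(f)$, where $\sigma(\exp v)$ is the time-one map of $\iota(v)$. We record three properties.
\begin{enumerate}
\item[(P1)] The fields $\iota(v)$ span $E^c$ at every point. Hence $\sigma$ is locally free, its orbits are the leaves of $\W^c$, and $Df$ preserves the metric on $E^c$ transported from $\fl$ by $\iota$.
\item[(P2)] By Gronwall's inequality, $d(\sigma(\ell)x,\ell x)=o(1)$, uniformly for $\ell$ in any fixed compact subset of $\tL$.
\item[(P3)] There is $r>0$, independent of $f$, such that $\sigma(\exp v)x\ne x$ whenever $0<|v|\le r$. Indeed, in the coordinates $w\mapsto\exp(w)x$, the curve $\sigma(\exp tv)x$, $0\le t\le1$, has velocity within $|v|/2$ of $v$.
\end{enumerate}

\section{Intertwining the diagonal actions}\label{sec:conj}

\subsection{The cocycle of the leaf conjugacy}

We use the elementary fact that a continuous map from a manifold to $X$, whose image lies in one leaf of a foliation, is continuous for the leaf topology.

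\begin{lem}\label{lem:beta}
There is a locally H\"older cocycle $\beta:\tL\times X\to\tL$, over the action by left translations, such that
\[
\phi(\ell x)=\sigma(\beta(\ell,x))\,\phi(x).
\]
Moreover, $\beta(\ell,x)$ is $o(1)$-close to $\ell$, uniformly for $\ell$ in any fixed compact set.
\end{lem}

\begin{proof}
Fix $x$. The map $\ell\mapsto\phi(\ell x)$ sends $\tL$ continuously to the leaf $\W^c(\phi(x))$. By (P1), the orbit map $\ell\mapsto\sigma(\ell)\phi(x)$ is a covering of this leaf. Let $\beta(\cdot,x):\tL\to\tL$ be the lift of the first map through the second with $\beta(e,x)=e$. Uniqueness of lifts gives the cocycle identity.

Since $\sigma$ is smooth and locally free, the small element $\ell'$ with $y'=\sigma(\ell')y$ is a Lipschitz function of the pair $(y,y')$, for $y,y'$ in a common small plaque of $\W^c$. For $\ell$ near $e$, the element $\beta(\ell,x)$ is the value of this function at $(\phi(x),\phi(\ell x))$. So $\beta$ is H\"older near $\{e\}\times X$, and locally H\"older everywhere by the cocycle identity.

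Let $Q\subset\tL$ be a compact connected set containing $e$. Let $U\subset\tL$ be a closed ball about $e$ on which the maps $\ell'\mapsto\ell'y$, $y\in X$, are uniformly bi-Lipschitz. Suppose that $\ell\in Q$ and $\beta(\ell,x)\ell^{-1}\in U$. By (P2) and Theorem \ref{thm:leaf}, the points
\[
\beta(\ell,x)x,\qquad \sigma(\beta(\ell,x))\phi(x)=\phi(\ell x),\qquad \ell x
\]
are $o(1)$-close to one another. Hence $\beta(\ell,x)\ell^{-1}$ is $o(1)$-close to $e$. The set of such $\ell$ is therefore open and closed in $Q$. It contains $e$, so it is all of $Q$.
\end{proof}

\begin{lem}\label{lem:finA}
We have $f=\sigma(a_1)$ for some $a_1\in A$ that is $o(1)$-close to $a$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:leaf} and Lemma \ref{lem:beta}, for each $y\in X$ there is $w(y)\in\fl$ with $|w(y)|=o(1)$ and
\[
f(y)=\sigma(a\exp w(y))\,y .
\]
By (P3), this equation has only one solution $w(y)$ in a closed ball of fixed radius about $0$. So $w$ is continuous. Applying $f$ to the equation shows that $w(fy)=w(y)$, so $w$ is constant. Now $\sigma(\exp w)=\sigma(a)^{-1}f$ preserves every field $\iota(v)$, which means that $\Ad(\exp w)$ is trivial on $\fl$. Since $w$ is small, it is central in $\fl$, and hence lies in $\fa$. Take $a_1=a\exp w$.
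\end{proof}

\subsection{Reduction to an abelian cocycle}

\begin{prop}\label{prop:h}
There are a H\"older map $h:X\to X$ homotopic to the identity, an automorphism $\rho$ of $A$ that is $o(1)$-close to the identity, and a continuous cocycle $\kappa:\tL\times X\to\tL$, such that
\begin{equation}\label{eq:h}
h(\ell x)=\sigma(\kappa(\ell,x))\,h(x)\quad(\ell\in\tL),\qquad \kappa(c,x)=\rho(c)\quad(c\in A).
\end{equation}
\end{prop}

\begin{proof}
Let $\bar\beta$ be the projection of $\beta$ to $L\subset\SL_n\R$, and fix $b\in A$ with distinct entries. By Lemma \ref{lem:beta}, Section \ref{sec:dom} applies to the linear cocycle $B(k,x)=\bar\beta(b^k,x)$. It gives H\"older line fields $E_1,\dots,E_n$ that are $o(1)$-close to the coordinate axes.

These lines are defined by growth rates. For $c\in A$, the matrices $\bar\beta(c,\cdot)^{\pm1}$ are bounded, and
\[
B(k,cx)\,\bar\beta(c,x)=\bar\beta(c,b^kx)\,B(k,x).
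\]
It follows that $\bar\beta(c,x)E_i(x)=E_i(cx)$. Similarly $aE_i(x)=E_i(x)$, because $a$ commutes with $L$. So $E_i(x)$ lies in an eigenspace of $a$, necessarily the one containing the $i$th axis.

Form the matrix with diagonal entries $1$ whose $i$th column spans $E_i(x)$, and multiply it by a positive scalar so that it has determinant one. The resulting matrix $q(x)$ commutes with $a$ and is $o(1)$-close to $e$. Thus we may regard $q$ as a H\"older map from $X$ to a small neighborhood of $e$ in $\tL$. The cocycle
\[
\beta_1(c,x)=q(cx)^{-1}\beta(c,x)q(x),\qquad c\in A,
\]
projects to diagonal matrices. It is continuous and $\beta_1(e,x)=e$, so it takes values in $A$. Theorem \ref{thm:cocycle} gives
\[
\beta_1(c,x)=p(cx)\rho(c)p(x)^{-1}.
\]
Taking logarithms and integrating, we find that
\[
\log\rho(c)=\int\log\beta_1(c,x)\,dm(x)=\log c+o(1)\qquad\text{for }|\log c|\le1.
\]
So $\rho$ is an automorphism $o(1)$-close to the identity. Put $\tau(x)=q(x)p(x)$ and
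\[
h(x)=\sigma(\tau(x))^{-1}\phi(x),\qquad \kappa(\ell,x)=\tau(\ell x)^{-1}\beta(\ell,x)\tau(x).
\]
Then $h$ is H\"older and \eqref{eq:h} holds. The maps $q$ and $p$ are null-homotopic, and $\phi$ is close to the identity, so $h$ is homotopic to the identity.
\end{proof}

We do not claim yet that $h$ is injective. Set $a_2=\rho^{-1}(a_1)\in A$. This element is $o(1)$-close to $a$, and by Lemma \ref{lem:finA} and \eqref{eq:h},
\begin{equation}\label{eq:semi}
f(h(x))=h(a_2x).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{A smoothness criterion}

\begin{lem}\label{lem:smooth}
Let $\alpha$ be a root, let $N\ge1$, and let $\gamma:X\times\R\to M$ be a continuous map to a finite-dimensional real vector space. Suppose that for each $c\in A$ and $x\in X$ there is a polynomial map $P_{c,x}:M\to M$ of degree at most $N$ such that
\begin{equation}\label{eq:poly}
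\gamma(cx,\alpha(c)t)=P_{c,x}(\gamma(x,t))\qquad\text{for all }t\in\R.
\end{equation}
Then $\gamma$ is $C^\infty$ in $t$ for $t>0$, and all its $t$-derivatives are continuous on $X\times(0,\infty)$.
\end{lem}

\begin{proof}
Give $C(\R)$ the topology of locally uniform convergence. Let $\mathcal V\subset C(\R)$ be the span of the coordinates of all the functions $t\mapsto\gamma(x,st)$, with $x\in X$ and $s>0$. We claim that $\mathcal V$ is finite-dimensional.

Since $n\ge3$, there is $b\in A\setminus\{e\}$ with $\alpha(b)=1$. Choose $x_0\in X$ whose $b$-orbit is dense. Let $\mathcal P\subset C(\R)$ be the space of polynomials of degree at most $N$ in the coordinates of $\gamma(x_0,\cdot)$. It is finite-dimensional, and therefore closed. Given $s>0$, choose $c\in A$ with $\alpha(c)=s$. Applying \eqref{eq:poly} to the elements $cb^k$ shows that the coordinates of $t\mapsto\gamma(x,st)$ lie in $\mathcal P$ whenever $x=cb^kx_0$. These points are dense, so the same holds for every $x$. Thus $\mathcal V\subset\mathcal P$, as claimed.

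The dilations $(T_s\psi)(t)=\psi(e^st)$ form a continuous one-parameter group of linear maps of $\mathcal V$. Hence $T_s=\exp(s\Lambda)$ for some endomorphism $\Lambda$ of $\mathcal V$. For each $\psi\in\mathcal V$, the function
\[
\psi(e^s)=(\exp(s\Lambda)\psi)(1)
\]
is then smooth in $s$. So restriction defines a linear map $\mathcal V\to C^\infty((0,\infty))$, which is continuous because $\dim\mathcal V<\infty$. The coordinates of $\gamma(x,\cdot)$ depend continuously on $x$ as elements of $\mathcal V$, and the lemma follows.
\end{proof}

\subsection{Smoothness of the intertwining map}

\begin{prop}\label{prop:smooth}
The map $h$ is $C^\infty$.
\end{prop}

\begin{proof}
Call $v\in\fg$ \emph{good} if $h(\exp(tv)x)$ is $C^\infty$ in $t$, with all $t$-derivatives continuous in $(x,t)$. It suffices to check this for $t>0$, since $x$ can be moved along the flow of $v$. Every $v\in\fa$ is good, by \eqref{eq:h}. We show that every root vector is good. Let $\alpha$ be a root, with root subgroup $u_t$.

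\smallskip\noindent\textbf{Step 1: center roots.}
Suppose that $\alpha(a)=1$, so that $u_t\in\tL$. Let $\gamma(x,t)$ be the projection of $\kappa(u_t,x)$ to $L$, viewed as an $n\times n$ matrix. The cocycle identity, applied to $cu_t=u_{\alpha(c)t}\,c$, gives
\[
\gamma(cx,\alpha(c)t)=\rho(c)\,\gamma(x,t)\,\rho(c)^{-1}.
\]
So Lemma \ref{lem:smooth} applies with $N=1$. Its conclusion passes from $\gamma$ to the continuous lift $\kappa(u_t,x)$, and then to $h(u_tx)=\sigma(\kappa(u_t,x))h(x)$.

\smallskip\noindent\textbf{Step 2: stable and unstable roots.}
Suppose that $\alpha(a)<1$. Then also $\alpha(a_2)<1$. By \eqref{eq:semi},
\[
f^k(h(u_tx))=h\bigl(u_{\alpha(a_2)^kt}\,a_2^kx\bigr),\qquad f^k(h(x))=h(a_2^kx).
\]
Since $h$ is H\"older, these two orbits approach each other exponentially. By (P1) and \eqref{eq:stable}, the curve $t\mapsto h(u_tx)$ lies in $\W^s(h(x))$. As $h$ is uniformly continuous, short segments of these curves lie in single stable plaques. So the leafwise distance from $h(x)$ to $h(u_tx)$ is bounded for bounded $t$, uniformly in $x$. Therefore
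\[
\gamma(x,t)=\cH_{h(x)}(h(u_tx))\in E^s(h(x))\subset\fg
\]
is continuous on $X\times\R$.

Let $c\in A$ and $g=\sigma(\rho(c))\in\cZ(f)$. Then $h(cx)=g(h(x))$ and $h(u_{\alpha(c)t}\,cx)=g(h(u_tx))$, so
\[
\gamma(cx,\alpha(c)t)=\bigl(\cH_{g(h(x))}\circ g\circ\cH_{h(x)}^{-1}\bigr)(\gamma(x,t)).
\]
By Theorem \ref{thm:nf}(2), the map in parentheses is a polynomial of degree at most $N$. We extend it to $\fg$ by precomposing with a linear projection onto $E^s(h(x))$. Lemma \ref{lem:smooth} now applies. By Theorem \ref{thm:nf}(1), its conclusion passes from $\gamma$ to $h(u_tx)=\cH_{h(x)}^{-1}(\gamma(x,t))$.

If $\alpha(a)>1$, the same argument applies with $f^{-1}$ in place of $f$.

\smallskip\noindent\textbf{Step 3: elliptic regularity.}
We have found a basis $\{v_i\}$ of $\fg$ consisting of good vectors. Let $\psi\in C^\infty(X)$. For each $k\ge1$, the operator $\sum_i v_i^{2k}$ is elliptic of order $2k$, and it maps $\psi\circ h$ to a continuous function. Hence $\psi\circ h$ belongs to the Sobolev space $H^{2k}(X)$ for every $k$, and so it is smooth. Since $\psi$ is arbitrary, $h$ is smooth.
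\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Regard $m$ and the $f$-invariant volume $\mu$ as volume forms of total mass one that define the same orientation. The map $f$ preserves orientation, so $f^*\mu=\mu$. By Proposition \ref{prop:smooth} we may write $h^*\mu=Jm$ with $J$ smooth. By \eqref{eq:semi}, $J(a_2x)=J(x)$, so $J$ is constant by Moore's theorem. Since $h$ is homotopic to the identity,
\[
J=\int_X h^*\mu=\deg h=1.
\]
Thus $h$ is a local diffeomorphism of a closed manifold, hence a covering. It has degree one, so it is a diffeomorphism. By \eqref{eq:semi}, $h^{-1}\circ f\circ h$ is the diagonal map $x\mapsto a_2x$.
\end{proof}

\appendix

\section{Proof of the accessibility lemma}\label{app:access}

This is the usual degree argument for stable accessibility \cite[Proposition 1.4]{GPS}, with attention to uniformity.

\begin{proof}[Proof of Lemma \ref{lem:access}]
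Let $S=\fg^s\cup\fg^u$. The subalgebra generated by $S$ is normalized by $\fl$, so it is a nonzero ideal and equals $\fg$. Hence every element of $G$ is a finite product of exponentials of vectors in $S$, and $\Ad(G)S$ spans $\fg$. Choose $g_i\in G$ and $v_i\in S$ such that the vectors $\Ad(g_i)v_i$ form a basis of $\fg$, and put
\[
\Phi(t)=\prod_i g_i\exp(t_iv_i)g_i^{-1},\qquad t\in\R^{\dim G}.
\]
There is a closed ball $\mathcal B$ about $0$ such that, for every $x\in X$, the map $t\mapsto\Phi(t)x$ is a diffeomorphism from $\mathcal B$ onto a neighborhood of $x$. Expanding each $g_i$, we write $\Phi(t)$ as a fixed word in flows of vectors in $S$.

For $v\in\fg^s$, let $v^f$ be the orthogonal projection of the vector field $v$ to $E^s$; for $v\in\fg^u$, project to $E^u$. The field $v^f$ is tangent to $\W^s$ or $\W^u$ and is uniformly smooth along the leaves. So it generates a continuous flow along those leaves. Since $\|v^f-v\|\le o(1)|v|$, Gronwall's inequality shows that this flow is $o(1)$-close to the flow of $v$ for bounded times.

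Replace each flow in the word by the corresponding flow for $f$. For each $x$ this gives a continuous map $\Phi_x^f:\mathcal B\to X$ that is uniformly $o(1)$-close to $t\mapsto\Phi(t)x$. Every point of its image is joined to $x$ by an $su$-path with a bounded number of legs of bounded length. By Brouwer's theorem, the image contains a ball about $x$ whose radius is independent of $x$ and $f$. As $X$ is compact and connected, a bounded number of such steps joins any two points.
\end{proof}

\end{document}
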